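\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Parallel frames on LCF orbifolds and ALE ends]{Parallel frames on locally conformally flat orbifolds and ALE ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of two structure theorems of X.~Wang: a locally conformally flat orbifold of dimension at least three is covered by a manifold, and the group of an ALE end of a locally conformally flat manifold injects into the fundamental group. Both follow from one explicit flat connection and the elementary theory of linear ODE. The scalar curvature, compactness and completeness hypotheses of the original statements are not needed. The proof uses no elliptic equation, no developing map, and neither the Schoen--Yau theorem nor Liouville's theorem.
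\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is locally conformally flat (LCF) if it is conformal to a flat metric near each point. When a sequence of such metrics degenerates without collapsing, orbifolds appear as limits and asymptotically locally Euclidean manifolds appear as bubbles; see \cite{TV05}. Wang \cite{Wan25} studied both kinds of spaces. The classification and positive mass results of that paper rest on one structure theorem, stated there once for orbifolds and once for ALE manifolds. Our aim is to prove both forms of this structure theorem directly. Throughout, the dimension is $n\geq 3$, and the given manifolds and orbifolds are connected.

\begin{definition}\label{def orbifold}
A \textbf{chart} of a Riemannian orbifold $(M,g)$ presents an open set $U\subseteq M$ as $B/\Gamma$. Here $B\subset\R^n$ is an open ball centered at $0$, the group $\Gamma\subset\mathrm{O}(n)$ is finite, and $g$ lifts to a smooth $\Gamma$-invariant metric on $B$. The orbifold is \textbf{LCF} if its regular part is LCF. It is \textbf{good} if it is the orbifold quotient of a manifold by a properly discontinuous group action.
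\end{definition}

\begin{definition}\label{def ALE}
An end $E$ of a Riemannian manifold $(M,g)$ is \textbf{ALE with group $\Gamma$} if $E\cong\{x\in\R^n:|x|>R\}/\Gamma$, where $\Gamma\subset\mathrm{O}(n)$ is finite and acts freely on $\mathbb{S}^{n-1}$, and in these coordinates
\begin{align}\label{decay}
    \partial^m(g_{jk}-\delta_{jk})=o(|x|^{-|m|})\quad\text{as }|x|\to\infty,\qquad |m|\leq 2.
\end{align}
\end{definition}

An end that is ALE of any order $\tau>0$, as in \cite{Wan25}, satisfies \eqref{decay}.

\subsection{Orbifold results}

The teardrop shows that a two-dimensional LCF orbifold need not be good. For $n\geq 3$, Wang proved that a compact LCF orbifold with positive scalar curvature and isolated singularities is good, and has a finite manifold cover \cite[Theorem 1.4 and Proposition 3.8]{Wan25}. We prove this in the following form.

\begin{theorem}\label{good}
Every LCF orbifold $(M,g)$ of dimension $n\geq3$ is good. More precisely, $M=N/G$, where $N$ is a connected Riemannian manifold and $G$ is a subgroup of $\mathrm{GL}(n+2,\R)$ acting on $N$ properly discontinuously by isometries. If $M$ is compact, then it is finitely covered by a closed manifold.
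\end{theorem}

The proof of Theorem \ref{good} is given in Section \ref{s:cover}.

The argument in \cite{Wan25} blows up the singular points with the conformal Green's function and applies the Schoen--Yau embedding theorem \cite{SY88}. It then uses the asymptotics of the conformal factor to find umbilic hypersurfaces in the ends, and concludes with the criterion for goodness in terms of the orbifold fundamental group.

There is also a classical route, which is the shortest earlier one that we know. By Liouville's theorem, conformal charts make an LCF orbifold into an orbifold modeled on $\mathbb{S}^n$ and its M\"obius group. Such geometric orbifolds are good by a theorem of Thurston \cite[Proposition 13.3.2]{Thu80}; see \cite{MM91} and \cite[Chapter III.$\mathcal{G}$]{BH99} for proofs. Thus the absence of a curvature hypothesis in Theorem \ref{good} is not new, and our contribution is the proof.

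We use neither of these two theorems, and no conformal map appears in the argument. The bundle $\R\oplus TM\oplus\R$ has a connection whose flatness is checked in a few lines. A nontrivial element of an orbifold group cannot preserve a parallel frame of this bundle, since it moves a tangent vector at the center of the chart. The graphs of the parallel frames therefore have no singular points, and they form the manifold cover.

\begin{remark}\label{credit}
The connection is the conformal tractor connection of Cartan and Thomas, in the form given in \cite{BEG94}. We do not need its conformal invariance. The cover is the usual holonomy cover of a flat bundle, and is a linear counterpart of the space of germs of charts used for geometric orbifolds. The relation between flat orbifold bundles and the orbifold fundamental group is treated in \cite{ShYu17}. The idea of proving that an orbifold is good from a flat bundle built out of its tangent bundle appears, for complex orbifolds, in \cite[Proposition 2.29]{Dai25}. No result of these papers is assumed below.
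\end{remark}

\subsection{ALE results}

The second form of the structure theorem is \cite[Theorem 1.12]{Wan25}, where $M$ is assumed to be complete with nonnegative scalar curvature and all of its ends are ALE.

\begin{theorem}\label{injective}
Let $(M,g)$ be an LCF manifold of dimension $n\geq 3$, and let $E$ be an ALE end with group $\Gamma$. Then the homomorphism $\Gamma\cong\pi_1(E)\to\pi_1(M)$ is injective.
\end{theorem}

The proof of Theorem \ref{injective} is given in Section \ref{s:ends}.

To deduce this statement from Thurston's theorem, one would first have to extend the conformal structure across the point at infinity. This is a removable singularity problem; see \cite{CLW08} for the anti-self-dual case. We avoid it, because parallel transport is continuous under $C^2$ convergence of metrics. The same observation shows that the orbifold groups of a limit of LCF manifolds already embed in the fundamental groups of the sequence (Corollary \ref{limit}).

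\section{Preliminaries}

\subsection{Orbifold charts and linear groups}

We follow the standard conventions of \cite[Chapter 13]{Thu80}. An orbifold is Hausdorff, and each point has arbitrarily small charts as in Definition \ref{def orbifold}, since normal coordinates make the local action linear. A \textbf{change of charts} is an isometry between open subsets of two charts that commutes with the projections to $M$. Any two points lying over the same point of $M$ are related by a change of charts, and a change of charts from $B$ to itself agrees locally with an element of $\Gamma$.

The following result is needed only for the last sentence of Theorem \ref{good}, where it plays the same role as in \cite{Wan25}.

\begin{theorem}[Selberg's lemma, \cite{Sel60}]\label{selberg}
Every finitely generated subgroup of $\mathrm{GL}(k,\R)$ contains a torsion-free normal subgroup of finite index.
\end{theorem}

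\subsection{A flat connection}

Let $S$ be the scalar curvature of a metric $g=\ip{\cdot}{\cdot}$, and regard the Schouten tensor
\begin{align*}
    P=\frac{1}{n-2}\Big(\operatorname{Ric}-\frac{S}{2(n-1)}\,g\Big)
\end{align*}
as a symmetric endomorphism. The Weyl and Cotton tensors of an LCF metric vanish. This is the easy direction of the Weyl--Schouten theorem \cite[Chapter 7]{Lee18}. With $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$, it reads
\begin{align}
    R(v,w)Y&=\ip{w}{Y}Pv+\ip{Pw}{Y}v-\ip{v}{Y}Pw-\ip{Pv}{Y}w,\label{weyl}\\
    (\nabla_vP)w&=(\nabla_wP)v.\label{cotton}
\end{align}
These two identities are all that we use of the LCF condition. Regular points are dense, so by continuity the identities hold on the whole of each chart of an LCF orbifold.

On a Riemannian manifold $X$, let $\T=\R\oplus TX\oplus\R$, with $\nabla$ acting on each summand. Define a connection $D_v=\nabla_v+Q_v$ on $\T$ by
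\begin{align}\label{connection}
    Q_v(a,Y,b)=\big(-\ip{v}{Y},\ aPv+bv,\ -\ip{Pv}{Y}\big).
\end{align}
A local diffeomorphism $\phi$ acts on $\T$ by $\phi_*=1\oplus d\phi\oplus1$. If $\phi$ is a local isometry, then $\phi_*$ preserves $D$.

\begin{lemma}\label{flat}
If \eqref{weyl} and \eqref{cotton} hold, then $D$ is flat.
\end{lemma}

\begin{proof}
The curvature of $D$ is
\begin{align*}
    \big(0\oplus R(v,w)\oplus 0\big)+\big((\nabla_vQ)_w-(\nabla_wQ)_v\big)+[Q_v,Q_w].
\end{align*}
Since $(\nabla_vQ)_w(a,Y,b)=\big(0,\ a(\nabla_vP)w,\ -\ip{(\nabla_vP)w}{Y}\big)$, the second term vanishes by \eqref{cotton}. Next,
\begin{align*}
    Q_vQ_w(a,Y,b)=-\big(\ip{v}{aPw+bw},\ \ip{w}{Y}Pv+\ip{Pw}{Y}v,\ \ip{Pv}{aPw+bw}\big).
\end{align*}
The outer entries are symmetric in $v$ and $w$. Applying \eqref{weyl} to the middle entry gives $[Q_v,Q_w](a,Y,b)=(0,-R(v,w)Y,0)$, which cancels the first term.
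\end{proof}

By a \textbf{frame} at $x$ we mean an ordered basis of $\T_x$. A flat connection has trivial parallel transport around null-homotopic loops. Hence, on a chart $B$ of an LCF orbifold, every frame at a point extends uniquely to a $D$-parallel frame field on $B$. We call such a field a \textbf{parallel frame}.

\section{Orbifold singularities and ALE ends}

\subsection{The action of the local group}

On a chart $(B,\Gamma)$ of an LCF orbifold, $\Gamma$ acts on the parallel frames by $(\gamma\cdot s)(\gamma x)=\gamma_*s(x)$. Both theorems come from the freeness of this action.

\begin{lemma}\label{free}
Let $s$ be a parallel frame on $B$ and let $\gamma\in\Gamma$. If $s(\gamma x)=\gamma_*s(x)$ for some $x\in B$, then $\gamma=1$.
\end{lemma}

\begin{proof}
The parallel frames $s$ and $\gamma\cdot s$ agree at $\gamma x$, so they agree at $0$. Thus $1\oplus\gamma\oplus1$ fixes the basis $s(0)$ of $\T_0=\R\oplus\R^n\oplus\R$.
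\end{proof}

\subsection{The manifold cover}\label{s:cover}

\begin{proof}[Proof of Theorem \ref{good}]
Let $F$ be the set of all frames at all points of all charts, where $e$ is identified with $\phi_*e$ for each change of charts $\phi$. Write $[e]$ for the class of $e$, and $p:F\to M$ for the projection. The group $\mathrm{GL}(n+2,\R)$ acts on $F$ from the right by change of basis, and its orbits are the fibers of $p$.

Fix a chart $U=B/\Gamma$. The \textbf{sheet} of a parallel frame $s$ on $B$ is the image of the map
\begin{align}\label{sheet}
    B\to F,\qquad x\mapsto[s(x)].
\end{align}
The sheets cover $p^{-1}(U)$, since every frame extends to a parallel frame. Suppose that $[s(x)]=[s'(y)]$. Then $y=\gamma x$ and $s'(\gamma x)=\gamma_*s(x)$ for some $\gamma\in\Gamma$. Hence $s'=\gamma\cdot s$, and the two sheets coincide. If moreover $s'=s$, then $\gamma=1$ by Lemma \ref{free}, so \eqref{sheet} is injective. We have shown:
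\begin{itemize}
    \item[($*$)] $p^{-1}(U)$ is a disjoint union of copies of $B$, and on each of them $p$ is the quotient map $B\to B/\Gamma$.
\end{itemize}

Take the maps \eqref{sheet}, over all charts, as an atlas of $F$. If two sheets meet, then $s'\circ\phi=\phi_*s$ at one point for some change of charts $\phi$. Both sides are parallel, so the equality holds near that point. The overlap is therefore open in both sheets, and the transition map is locally the isometry $\phi$. The space $F$ is Hausdorff, because $p$ separates points in different fibers and ($*$) separates points in the same fiber. Thus each component of $F$ is a Riemannian manifold. Let $N$ be one of them. By ($*$), the image $p(N)$ contains every $U$ that it meets. So $p(N)=M$, and $p:N\to M$ is an orbifold covering by a manifold.

It remains to identify the covering group. Changes of basis permute the sheets over each chart isometrically, so they permute the components of $F$. Let $G\subseteq\mathrm{GL}(n+2,\R)$ be the stabilizer of $N$. Its orbits in $N$ are then the fibers of $p|_N$. A matrix $h$ preserves the sheet of $s$ exactly when $sh=\gamma\cdot s$ for some $\gamma\in\Gamma$. Each $\gamma$ determines one such $h$, which acts on the sheet as $\gamma^{-1}$. So $G$ permutes the disjoint sheets of $N$ over $U$ transitively, and the stabilizer of each is a copy of $\Gamma$ with its given action on $B$. Hence $G$ acts properly discontinuously, and $N/G=M$ as orbifolds.

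If $M$ is compact, then $G$ acts properly and cocompactly on a connected manifold, so it is finitely generated \cite[Chapter I.8]{BH99}. Let $H\subseteq G$ be the subgroup given by Theorem \ref{selberg}. Point stabilizers in $G$ are finite, so $H$ acts freely, and $N/H$ is a closed manifold that finitely covers $M$.
\end{proof}

\subsection{The group at infinity}\label{s:ends}

In an ALE end the center of the ball is missing. We recover it by passing to a limit.

\begin{proposition}\label{neck}
Let $(B,\Gamma)$ be a chart of an LCF orbifold, with metric $g_\infty$, such that $\Gamma$ acts freely on $B\setminus\{0\}$. Let $A=\{r_1<|x|<r_2\}\subset B$ be an annulus. Suppose that $f_i:A/\Gamma\to(M_i,g_i)$ are local diffeomorphisms into LCF manifolds, and that $f_i^*g_i\to g_\infty$ in $C^2_{\mathrm{loc}}$. Then $f_i$ induces an injection $\Gamma\to\pi_1(M_i)$ for all large $i$.
\end{proposition}

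\begin{proof}
Fix $x\in A$. Since $n\geq3$, the annulus is simply connected and $\pi_1(A/\Gamma,[x])\cong\Gamma$. If the conclusion fails, then, as $\Gamma$ is finite, one element $\gamma\neq1$ lies in the kernel along a subsequence. Choose a smooth path $\sigma$ in $A$ from $x$ to $\gamma x$, and regard $f_i$ as a $\Gamma$-invariant map on $A$. Let
\begin{align*}
    \Pi_i,\ \Pi_\infty:\T_x\to\T_{\gamma x}
\end{align*}
be the $D$-parallel transports along $\sigma$ for the metrics $f_i^*g_i$ and $g_\infty$.

The loop $f_i\circ\sigma$ is null-homotopic in $M_i$. By Lemma \ref{flat}, the transport around it is trivial, that is, $(f_i)_*\Pi_i=(f_i)_*$ on $\T_x$. Since $f_i\circ\gamma=f_i$, this means that $\Pi_i=\gamma_*$.

By \eqref{connection}, the coefficients of the linear ODE for parallel transport are continuous functions of the metric and its first two derivatives. Hence $\Pi_i\to\Pi_\infty$, and so $\Pi_\infty=\gamma_*$. A parallel frame $s$ on $(B,g_\infty)$ now satisfies $s(\gamma x)=\Pi_\infty s(x)=\gamma_*s(x)$. This contradicts Lemma \ref{free}.
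\end{proof}

\begin{proof}[Proof of Theorem \ref{injective}]
Let $B=\{|x|<3\}$ with the Euclidean metric, and let $A=\{1<|x|<2\}$. For integers $i>R$, put $(M_i,g_i)=(M,i^{-2}g)$ and define $f_i:A/\Gamma\to E\subseteq M$ by $f_i([x])=[ix]$. The components of $f_i^*g_i$ are $g_{jk}(ix)$, and by \eqref{decay} they converge to $\delta_{jk}$ in $C^2(A)$. By Proposition \ref{neck}, the composition
\begin{align*}
    \pi_1(A/\Gamma)\to\pi_1(E)\to\pi_1(M)
\end{align*}
is injective for large $i$. The first map is an isomorphism, so the second is injective.
\end{proof}

\section{Application to limits of LCF manifolds}

Proposition \ref{neck} applies to a degenerating sequence directly, without an analysis of the bubbles.

\begin{corollary}\label{limit}
Let $(M_i,g_i)$ be LCF $n$-manifolds, and let $(M_\infty,g_\infty)$ be an LCF $n$-orbifold with finitely many singular points. Suppose that each relatively compact open subset $V$ of the regular part admits embeddings $\psi_i:V\to M_i$, for large $i$, with $\psi_i^*g_i\to g_\infty$ in $C^2$. Then, for large $i$, every orbifold group of $M_\infty$ is isomorphic to a subgroup of $\pi_1(M_i)$. In particular, if the groups $\pi_1(M_i)$ are torsion-free, then $M_\infty$ is a manifold.
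\end{corollary}

\begin{proof}
In a small chart $(B,\Gamma)$ centered at a singular point, choose an annulus $A$ with closure in $B\setminus\{0\}$. Apply Proposition \ref{neck} to the embeddings of $V=A/\Gamma$.
\end{proof}

\end{document}
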